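# Conjugacy and classification of homological exact subalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodriguez Rasmussen proved that, over an algebraically closed field, two basic regular exact subalgebras with the same induced simple modules are conjugate. We prove a conjugacy theorem in which neither subalgebra need be basic, regular or normal, only one need be homological, and the field may be any perfect field. We show that every homological exact subalgebra lies in a regular one. For quasi-hereditary and standardly stratified algebras over an algebraically closed field, we classify all homological exact Borel subalgebras up to conjugacy by the integer solutions of explicit linear inequalities. We also extend the existence theorem of Koenig, Külshammer and Ovsienko to perfect fields.

## 1. Introduction

All algebras and modules are finite-dimensional over a field $k$, unless stated otherwise. Modules are left modules and subalgebras are unital.

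### 1.1 Known results

Exact Borel subalgebras were introduced by Koenig [K]. For algebraically closed $k$, the following results are known.

* Every quasi-hereditary algebra is Morita equivalent to one with a basic regular exact Borel subalgebra (Koenig–Külshammer–Ovsienko [KKO]; see also [BKK]).
* This Morita representative is unique up to isomorphism (Conde [C1]). So is the pair formed by the algebra and the subalgebra (Külshammer–Miemietz [KM]).
* Let $B,B'$ be basic, normal, regular exact subalgebras of any algebra $A$, with $A\otimes_BL_i^B\cong A\otimes_{B'}L_i^{B'}$ for all simple modules. Then $B$ and $B'$ are conjugate (Rodriguez Rasmussen [RR1, Theorem 7.2]). For exact Borel subalgebras of a basic quasi-hereditary algebra, it suffices that one of the two is regular [RR1, Theorem 8.4].

To my knowledge, these last are the strongest conjugacy theorems available. The larger class of homological subalgebras is explicitly left without a uniqueness result in [RR1].

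### 1.2 Definitions

Fix an algebra $A$ and a **separable** algebra $S=D_1\times\dots\times D_n$, where the $D_i$ are division algebras with identities $e_i$. Separability is automatic if $k$ is perfect. Fix an $A$-$S$-bimodule $\Delta$ such that each $\Delta_i=\Delta e_i$ is nonzero.

For a subalgebra $B\subseteq A$, let $L$ be the direct sum of the simple $B$-modules, one from each isomorphism class. An **exact subalgebra of type $\Delta$** is a subalgebra $B$ with $A_B$ projective, together with an identification $\operatorname{End}_B(L)^{op}=S$ and a bimodule isomorphism $A\otimes_BL\cong\Delta$. We write $L_i=Le_i$. For algebraically closed $k$ we have $S=k^n$, and the type condition just says that $A\otimes_BL_i\cong\Delta_i$ for all $i$.

Induction gives maps of $S$-bimodules
$$\kappa_B^m:\operatorname{Ext}_B^m(L,L)\longrightarrow\operatorname{Ext}_A^m(\Delta,\Delta).$$
We call $B$ **regular** if $\kappa^m_B$ is bijective for all $m\ge1$. We call it **homological** if $\kappa_B^1$ is surjective and $\kappa_B^2$ is injective. By Lemma 4.2, $\kappa_B^m$ is then bijective for all $m\geq 2$, which is the usual condition [BKK]. Put
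$$d(B)=(\dim_{D_i}L_i)_{i}\in\mathbb Z_{>0}^n,\qquad V(B)=\ker\kappa_B^1.$$
We call $V(B)$ the **defect**. The algebra $B$ is basic exactly when $d(B)=(1,\dots,1)$.

We call $\Delta$ **independent** if the classes $[\Delta_i]$ are linearly independent in the Grothendieck group of $\operatorname{mod}A$. This holds for the standard modules, and for the proper standard modules, of any standardly stratified algebra, because their decomposition matrices are triangular.

For a quasi-hereditary algebra we take the standard modules and $D_i=\operatorname{End}_A(\Delta_i)^{op}$. An **exact Borel subalgebra** is then an exact subalgebra of type $\Delta$ such that $\operatorname{Ext}^1_B(L_i,L_j)\ne0$ implies $i<j$ (see [K], and [C2] for general fields).

### 1.3 New results

**Theorem A (conjugacy).** *Let $B,C\subseteq A$ be exact subalgebras of type $\Delta$, with $B$ homological. Suppose that $d_i(C)\le d_i(B)$ for all $i$, and that $V(C)$ embeds in $V(B)$ as an $S$-bimodule. Then $C=uBu^{-1}$ for some $u\in A^\times$.*

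In particular, a homological exact subalgebra of a given type is determined up to conjugacy by $(d,V)$. The main theorem of [RR1] is the case in which $k$ is algebraically closed and both subalgebras are basic, normal and regular. (Normality makes $B$ a summand of $A_B$, so it implies $\Delta_i\neq0$.)

**Corollary A′.** *Let $B$ be a homological exact subalgebra of type $\Delta$.*

1. *Every basic exact subalgebra $C$ of type $\Delta$ with $\kappa^1_C$ injective is conjugate to $B$.*
2. *If $A$ is basic, every exact subalgebra of type $\Delta$ is conjugate to $B$.*

Part 2 extends [RR1, Theorem 8.4] from quasi-hereditary algebras to arbitrary ones.

**Theorem B (containment).**

1. *Every homological exact subalgebra of type $\Delta$ is contained in a regular exact subalgebra of $A$ of type $\Delta$.*
2. *If $\Delta$ is independent, all regular exact subalgebras of type $\Delta$, basic or not, are conjugate. They are precisely the maximal homological ones, and each contains a conjugate of every homological one.*

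This is the analogue of the full Borel–Morozov theorem: every solvable subalgebra of a complex semisimple Lie algebra is conjugate into a fixed Borel subalgebra.

**Theorem C (classification).** *Let $S=k^n$ and let $\Delta$ be independent. Let $B$ be a regular exact subalgebra of type $\Delta$; by Theorem B one exists as soon as a homological one does. Put $b=d(B)$ and write $[A]=\sum_i\ell_i[\Delta_i]$. For a homological exact subalgebra $C$ of type $\Delta$, put*
$$v_{ij}=\dim\ker\big(\operatorname{Ext}_C^1(L_i,L_j)\to\operatorname{Ext}_A^1(\Delta_i,\Delta_j)\big).$$
*Then $C\mapsto(v_{ij})$ is a bijection from the conjugacy classes of such subalgebras onto*
$$\Big\{v\in\mathbb Z_{\ge0}^{n\times n}\ :\ \sum_i\ell_iv_{ij}<b_j\ \text{ for all }j\Big\}.$$
*Moreover $d_j(C)=b_j-\sum_i\ell_iv_{ij}$. In the quasi-hereditary case, $C$ is an exact Borel subalgebra if and only if $v_{ij}=0$ unless $i<j$.*

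**Theorem D (existence over perfect fields).** *Every quasi-hereditary algebra over a perfect field is Morita equivalent, as a quasi-hereditary algebra, to an algebra $A'$ with a basic regular exact Borel subalgebra $B'$. The pair $B'\subseteq A'$ is unique up to isomorphism. Every homological exact Borel subalgebra of $A'$ is conjugate to $B'$.*

### 1.4 Sharpness

*The defect cannot be ignored.* Take $A=k\times k\times M_3(k)$ with the $\Delta_i$ simple. Then $B=A$ is regular and $b=\ell=(1,1,3)$. Theorem C gives six classes of homological exact Borel subalgebras, indexed by $v_{13}+v_{23}\le2$. Three of them are basic, and their quivers are not all isomorphic. So [RR1, Theorem 7.2] becomes false if "regular" is simply replaced by "homological".

*The vector $d$ cannot be ignored.* The block diagonal subalgebras $k\times M_3(k)$ and $M_2(k)\times M_2(k)$ of $M_4(k)$ are regular of the same type. This also shows that Theorem B(2) needs a hypothesis on $\Delta$.

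*One of the two subalgebras must be homological.* There are basic quasi-hereditary algebras with non-conjugate exact Borel subalgebras [RR2, Section 4]. These subalgebras are basic and have zero defect, by the proof of Corollary A′.

### 1.5 Method

We regard the bimodule ${}_AA_B$ as a noncommutative deformation of $\Delta$ in the sense of Laudal [L]; see also [BB]. The homological condition then becomes the classical criterion for versality, in the style of Schlessinger [S]. Section 3 proves the form of this criterion that we need. The splitting in Section 5 parallels Kleiner and Roiter's regularisation of bocses (see [BKK]). The proofs use neither $A_\infty$-algebras nor the results listed in §1.1.

## 2. Families

Since $S$ is separable, every $S$-bimodule is semisimple. Hence the functor $M\mapsto M^S=\{x:sx=xs\text{ for all }s\in S\}$ is exact. We call the elements of $M^S$ *central*. For any algebra $\Lambda$ and $\Lambda$-$S$-bimodules $M,N$, a projective bimodule resolution of $M$ gives
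$$\operatorname{Ext}^m_{\Lambda\otimes S^{op}}(M,N)=\operatorname{Ext}^m_\Lambda(M,N)^S.\tag{1}$$
In particular, two extensions of $\Lambda$-$S$-bimodules that are equivalent over $\Lambda$ are equivalent as bimodule extensions.

A **pointed algebra** is an algebra $R=S\oplus J$ with subalgebra $S$ and radical $J=J_R$. A morphism $\varphi:R\to T$ of pointed algebras is a homomorphism that is the identity on $S$ and maps $J_R$ into $J_T$. Restriction along $\varphi$ induces
$$\varphi^*:\operatorname{Ext}^m_T(S,S)\to\operatorname{Ext}^m_R(S,S).$$
For an $S$-module $I$, pushing out $0\to J\to R\to S\to0$ identifies
$$\operatorname{Hom}_S(J/J^2,I)=\operatorname{Ext}_R^1(S,I).\tag{2}$$
If $I$ is a bimodule, the central elements in (2) are the bimodule maps. The functor $\operatorname{Hom}_S(-,S)$ is a duality on $S$-bimodules. So $\varphi^*$ is injective in degree one if and only if $J_R/J_R^2\to J_T/J_T^2$ is surjective, that is, if and only if $\varphi$ is surjective.

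A **family** $(R,X)$ consists of a pointed algebra $R$, an $A$-$R$-bimodule $X$ that is projective over $R$, and an identification $X/XJ=\Delta$ of $A$-$S$-bimodules. Any right $S$-linear section of $X\to\Delta$ induces an isomorphism of right $R$-modules $\Delta\otimes_SR\to X$, since both are projective covers of $\Delta$.

The functor $X\otimes_R-$ is exact. It kills no simple module, so it is faithful. It induces bimodule maps
$$\kappa_X^m:\operatorname{Ext}_R^m(S,S)\to\operatorname{Ext}_A^m(\Delta,\Delta).$$
For an $S$-module $I$, the induced map $\operatorname{Ext}_R^m(S,I)\to\operatorname{Ext}_A^m(\Delta,\Delta\otimes_SI)$ is $\kappa_X^m\otimes_SI$. We denote it by $\kappa^m_X$ as well.

Put $V(X)=\ker\kappa_X^1\subseteq \operatorname{Ext}^1_R(S,S)$. We call $X$ **versal** if $\kappa^1_X$ is surjective and $\kappa_X^2$ is injective. We call it **minimal** if it is versal and $V(X)=0$.

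For $\varphi:R\to T$ we have a family $\varphi_*X=X\otimes_RT$, and
$$\kappa^m_{\varphi_*X}=\kappa^m_X\circ\varphi^*.\tag{3}$$
A **map of families** $(\varphi,\theta):(R,X)\to(T,Y)$ consists of a morphism $\varphi$ and an $A$-linear map $\theta$ that satisfies $\theta(xr)=\theta(x)\varphi(r)$ and induces the identity on $\Delta$. The induced map $\varphi_*X\to Y$ is an isomorphism, because it is a map of projective $T$-modules that is bijective modulo the radical.

## 3. The lifting theorem

**Lemma 3.1.** *If $J_R^2=0$, two families $Y,Y'$ over $R$ with $\kappa_Y^1=\kappa_{Y'}^1$ are isomorphic over $\mathrm{id}_R$.*

*Proof.* Tensoring $0\to J\to R\to S\to0$ with $Y$ gives an extension of $A$-$S$-bimodules
$$0\to\Delta\otimes_SJ\to Y\to\Delta\to0$$
with class $\kappa^1_Y(\mathrm{id}_J)$. By (1), it is equivalent to the corresponding extension for $Y'$. An element $j\in J$ acts by $y\mapsto\bar y\otimes j$, where $\bar y$ is the image of $y$ in $\Delta$. Hence the equivalence is also right $R$-linear. ∎

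A surjective morphism $\pi:R'\to R$ is **small** if its kernel $I$ satisfies $IJ'=J'I=0$, where $J'=J_{R'}$. In that case $J'$ is an $R$-bimodule.

**Lemma 3.2.** *Let $\pi:R'\to R$ be small with kernel $I$, and let $X'$ be a family over $R'$. If $X=X'/X'I$ is versal, then the map of families $(R',X')\to(R,X)$ has a section.*

*Proof.* **Step 1.** Consider the extension of left $R$-modules
$$\varepsilon:\quad 0\to I\to J'\to J\to0.$$
On $R$-modules we have $X\otimes_R-=X'\otimes_{R'}-$. So $X\otimes_R\varepsilon$ is the sequence $0\to X'I\to X'J'\to XJ\to0$. This is the pullback of $0\to X'I\to X'\to X\to0$ along $XJ\subseteq X$. It is therefore killed by the connecting map
$$\operatorname{Ext}_A^1(XJ,X'I)\to\operatorname{Ext}_A^2(\Delta,X'I).$$
Thus $\kappa_X^2(\partial\varepsilon)=0$, where $\partial:\operatorname{Ext}^1_R(J,I)\to\operatorname{Ext}_R^2(S,I)$ is the connecting isomorphism. Since $\kappa_X^2$ is injective, $\varepsilon$ splits.

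By (1) there is a retraction $p:J'\to I$ of $R$-$S$-bimodules. It satisfies $p(J'^2)=J'p(J')=0$.

**Step 2.** By (2), $p$ is a central element of $\operatorname{Ext}_{R'}^1(S,I)$. The map $\kappa_X^1$ is surjective, hence surjective on central elements. So there is a bimodule map $q:J/J^2\to I$ with $\kappa_X^1(q)=\kappa_{X'}^1(p)$. By (3), $\kappa^1_{X'}(q\pi)=\kappa^1_X(q)$. The map $p-q\pi$ is again an $S$-bimodule retraction that kills $J'^2$. Replacing $p$ by it, we may assume that $\kappa_{X'}^1(p)=0$.

Let $K=\ker p$. It is an $S$-subbimodule of $J'$ containing $J'^2$, hence an ideal, and $J'=K\oplus I$. The subalgebra $S\oplus K$ maps isomorphically onto $R$. Since $X'$ is projective over $R'$, we have $X'K\cap X'I=0$.

**Step 3.** The class $p$ is represented by $0\to I\to R'/K\to S\to0$. Hence
$$0\to X'I\to X'/X'K\to\Delta\to0$$
splits over $A$. By (1) it splits as a sequence of $A$-$S$-bimodules. Let $Z\subseteq X'$ be the preimage of a bimodule complement to $X'I$. Then $X'=Z\oplus X'I$ and $ZK\subseteq X'K\subseteq Z$. So $(S\oplus K,Z)$ maps isomorphically onto $(R,X)$, and the inverse is the required section. ∎

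**Theorem 3.3.** *Let $(R,X)$ be versal and let $(T,Y)$ be any family. Let $t:\operatorname{Ext}_T^1(S,S)\to\operatorname{Ext}_R^1(S,S)$ be a bimodule map with $\kappa_X^1t=\kappa_Y^1$. Then there is a map of families $(\varphi,\theta):(R,X)\to(T,Y)$ with $\varphi^*=t$ in degree one.*

*Proof.* Put $T_m=T/J_T^m$ and $Y_m=Y/YJ_T^m$. By (2), $t$ is dual to a bimodule map $J_R/J_R^2\to J_T/J_T^2$. This map defines a morphism $\varphi_2:R\to T_2$. By (3) and Lemma 3.1, $(\varphi_2)_*X\cong Y_2$. So we have a map of families $(\varphi_2,\theta_2)$ to $(T_2,Y_2)$.

Suppose that $(\varphi_m,\theta_m):(R,X)\to(T_m,Y_m)$ is given, with $m\geq 2$. Form
$$R'=R\times_{T_m}T_{m+1},\qquad X'=X\times_{Y_m}Y_{m+1}.$$
Then $R'\to R$ is small, with kernel $I\cong J_T^m/J_T^{m+1}$.

Choose a right $S$-linear section of the surjection $X'\to\Delta$. It identifies $X$, $Y_m$ and $Y_{m+1}$ with $\Delta\otimes_SR$, $\Delta\otimes_ST_m$ and $\Delta\otimes_ST_{m+1}$ as right modules, compatibly with the maps between them. Hence $X'\cong\Delta\otimes_SR'$ as a right module. So $X'$ is a family and $X'/X'I=X$.

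Compose the section from Lemma 3.2 with the projection to $(T_{m+1},Y_{m+1})$. This lifts $(\varphi_m,\theta_m)$. The theorem follows, since $T_m=T$ for large $m$. ∎

**Corollary 3.4.**

1. *If $(R,X)$ is versal and $V(Y)$ embeds in $V(X)$, there is a map of families $(R,X)\to(T,Y)$ with $R\to T$ surjective.*
2. *Versal families with isomorphic defects are isomorphic.*

*Proof.* By semisimplicity,
$$\operatorname{Ext}_T^1(S,S)\cong V(Y)\oplus\operatorname{im}\kappa_Y^1,\qquad \operatorname{Ext}_R^1(S,S)\cong V(X)\oplus\operatorname{Ext}_A^1(\Delta,\Delta),$$
with the maps $\kappa^1$ given by the second projections. Apply Theorem 3.3 with $t$ the direct sum of the given embedding and the inclusion. Since $t$ is injective, $\varphi$ is surjective. This proves part 1.

In part 2 there are surjections in both directions. Hence $\varphi$ is bijective, and then so is $\theta$. ∎

## 4. Conjugacy

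For a pointed algebra $R$ and $d\in\mathbb Z_{>0}^n$, put $R(d)=\bigoplus_i(Re_i)^{d_i}$. Up to isomorphism, these are the progenerators of $\operatorname{mod}R$.

**Lemma 4.1.** *Let $(R,X)$ be a family with $X\otimes_RR(d)\cong A$ as left $A$-modules. Choose such an isomorphism, and let $B$ be the image of*
$$\operatorname{End}_R(R(d))^{op}\longrightarrow\operatorname{End}_A(X\otimes_RR(d))^{op}\cong A.$$

1. *$B$ is an exact subalgebra of type $\Delta$ with $d(B)=d$, and $\kappa^m_B$ is identified with $\kappa^m_X$.*
2. *The conjugacy class of $B$ depends only on $d$ and the isomorphism class of $(R,X)$.*
3. *Every exact subalgebra of type $\Delta$ arises in this way.*

We say that $B$ *comes from* $(R,X,d)$.

*Proof.* Write $P=R(d)$. Since $X\otimes_R-$ is faithful, $B\cong\operatorname{End}_R(P)^{op}$. So $P\otimes_B-$ is an equivalence $\operatorname{mod}B\to\operatorname{mod}R$. By construction $X\otimes_RP\cong A$ as $A$-$B$-bimodules. Hence $A\otimes_B-$ is this equivalence followed by $X\otimes_R-$. This gives part 1.

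Two choices of the isomorphism differ by an automorphism of ${}_AA$, which is right multiplication by a unit. This conjugates $B$ and gives part 2.

For part 3, choose an idempotent $e\in B$ such that $Be$ contains each indecomposable projective exactly once. Put $R=eBe$ and $X=Ae$. An isomorphism $eL\cong R/\operatorname{rad}R$ identifies $R/\operatorname{rad}R$ with $S$. Wedderburn's principal theorem then makes $R$ pointed.

By Morita theory, $X\otimes_ReM\cong A\otimes_BM$ naturally in the $B$-module $M$. So $X$ is a family. Finally, $eB\cong R(d(B))$, $\operatorname{End}_R(eB)^{op}=B$, and multiplication $Ae\otimes_ReB\to A$ is an isomorphism of $A$-$B$-bimodules. ∎

**Proof of Theorem A.** Let $B$ come from $(R,X,d)$ and $C$ from $(T,Y,d')$. Then $X$ is versal. Corollary 3.4 gives a surjection $\varphi:R\to T$ with $X\otimes_RT\cong Y$. Since $d'\le d$, there is a surjection of $R$-modules $f:R(d)\to T(d')$. Now
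$$X\otimes_RR(d)\cong A\cong Y\otimes_TT(d')\cong X\otimes_RT(d').$$
So the surjection $X\otimes_Rf$ is bijective, by dimension. As $X\otimes_R-$ is exact and faithful, $f$ is bijective.

Thus $\ker\varphi$ annihilates the faithful module $R(d)$, and $\varphi$ is an isomorphism. It follows that $d=d'$. By Lemma 4.1(2), $B$ and $C$ are conjugate. ∎

**Proof of Corollary A′.** Part 1 is a special case of Theorem A.

Let $A$ be basic and let $C$ be exact of type $\Delta$. The algebra $A/\operatorname{rad}A$ has no nonzero nilpotent elements. Hence $\operatorname{rad}C=C\cap\operatorname{rad}A$, and $C$ is basic.

In a non-split extension $0\to L_j\to E\to L_i\to0$ of $C$-modules we have $L_j=(\operatorname{rad}C)E$. So the nonzero submodule $A\otimes_CL_j$ lies in the radical of $A\otimes_CE$, and the induced extension does not split. Thus $\kappa_C^1$ is injective and part 1 applies. ∎

The next lemma is familiar in the setting of bocses [BKK, C1].

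**Lemma 4.2.** *Let $B$ be homological of type $\Delta$. Then there are exact sequences of $B$-modules $0\to L_i\to\Delta_i\to N_i\to0$ with $N_i$ injective, and $\kappa_B^m$ is bijective for $m\ge2$. In particular, $B$ is regular if and only if $V(B)=0$.*

*Proof.* The image of $L_i\to A\otimes_BL_i$ generates $\Delta_i\neq0$, so this map is injective. Let $N_i$ be its cokernel and put $N=\bigoplus N_i$. Under the adjunction isomorphism $\operatorname{Ext}_A^m(\Delta,\Delta)\cong\operatorname{Ext}_B^m(L,\Delta)$, the map $\kappa_B^m$ is induced by $L\to\Delta$. The long exact sequence gives $\operatorname{Ext}^1_B(L,N)=0$, so $N$ is injective. The same sequence then gives the remaining claims. ∎

## 5. Containment and classification

Let $H$ be a pointed algebra and $W$ an $S$-bimodule. Adjoining $W$ freely to $H$ gives the graded algebra
$$H\langle W\rangle=\bigoplus_{m\ge0}H\otimes_S(W\otimes_SH)^{\otimes_S m}.$$
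It is the tensor algebra over $H$ of $H\otimes_SW\otimes_SH$, and it may be infinite-dimensional. It is projective over $H$ on each side, and it has $H$ as a direct summand.

For $m\geq 1$, let $H\langle W\rangle_{\le m}$ be its quotient by the components of degree greater than $m$. This is a pointed algebra with
$$J/J^2=J_H/J_H^2\oplus W.\tag{4}$$

**Theorem 5.1.** *Suppose that a versal family exists.*

1. *There is a minimal family $(H,X)$, unique up to isomorphism.*
2. *If $U=H\langle W\rangle$ is finite-dimensional, then $(U,X\otimes_HU)$ is versal, with defect $\operatorname{Hom}_S(W,S)$.*
3. *Every versal family is isomorphic to one as in part 2.*

*Proof.* **Part 1.** Let $(T,Y)$ be versal. Let $t$ be an idempotent bimodule endomorphism of $\operatorname{Ext}_T^1(S,S)$ with kernel $V(Y)$. Then $\kappa_Y^1t=\kappa_Y^1$. By Theorem 3.3 there is a morphism $\varphi:T\to T$ with $\varphi^*=t$ in degree one.

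Choose $r\geq 1$ with $T=\ker\varphi^r\oplus\operatorname{im}\varphi^r$, and put $H=\operatorname{im}\varphi^r$. Factor $\varphi^r=\iota\pi$, where $\pi:T\to H$ is surjective and $\iota$ is the inclusion. Then $\pi\iota$ is an automorphism of $H$. So $\pi^*$ is injective and $\iota^*$ is surjective in every degree.

In degree one, $\pi^*\iota^*=t^r=t$. Hence $\operatorname{im}\pi^*=\operatorname{im}t$ is a complement of $V(Y)$. By (3), the family $X=\pi_*Y$ has $\kappa_X^1$ bijective and $\kappa_X^2$ injective. Uniqueness follows from Corollary 3.4(2).

**Part 2.** By (2) and (4), restriction $\operatorname{Ext}_U^1(S,S)\to\operatorname{Ext}_H^1(S,S)$ is surjective with kernel $\operatorname{Hom}_S(W,S)$.

The decomposition $U=H\oplus(U\otimes_SW\otimes_SH)$ gives an exact sequence of $U$-modules
$$0\to U\otimes_SW\to U\otimes_HS\to S\to0.$$
Its first term is projective. Hence the restriction map
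$$\operatorname{Ext}_U^2(S,S)\to\operatorname{Ext}_U^2(U\otimes_HS,S)=\operatorname{Ext}_H^2(S,S)$$
is injective. Now apply (3).

**Part 3.** Let $(T,Y)$ be versal, and choose $W$ with $\operatorname{Hom}_S(W,S)\cong V(Y)$. By (3) and (4), the base change of $X$ to $H\langle W\rangle_{\le m}$ has defect isomorphic to $V(Y)$. By Corollary 3.4(1), $T$ surjects onto $H\langle W\rangle_{\le m}$ for every $m\geq 1$. So $H\langle W\rangle$ is finite-dimensional. Part 2 and Corollary 3.4(2) finish the proof. ∎

**Lemma 5.2.** *Let $\Delta$ be independent and let $(H,X)$ be minimal. There is at most one $b\in\mathbb Z_{>0}^n$ with $X\otimes_HH(b)\cong A$.*

For quasi-hereditary algebras over algebraically closed fields, this is due to Conde [C1].

*Proof.* Let $B$ come from $(H,X,b)$. By the Morita equivalence in Lemma 4.1, it suffices to show that a projective $B$-module $P$ with $A\otimes_BP\cong A$ is isomorphic to $B$.

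We have $\sum_i[P:L_i][\Delta_i]=[A]$. By independence, $P$ and $B$ have the same composition factors. Lemma 4.2 and adjunction give
$$\dim\operatorname{Hom}_B(P,L_i)=\dim\operatorname{Hom}_A(A\otimes_BP,\Delta_i)-\dim\operatorname{Hom}_B(P,N_i).$$
As $N_i$ is injective, the last term depends only on the composition factors of $P$. So the right side is the same for $P$ and for $B$. These two projective modules therefore have the same top, and are isomorphic. ∎

**Proof of Theorem B.** Let $C$ be homological. By Lemma 4.1 and Theorem 5.1, it comes from $(U,X\otimes_HU,d)$, where $(H,X)$ is minimal and $U=H\langle W\rangle$. Put $P=U(d)$. The isomorphism defining $C$ is an isomorphism
$$X\otimes_HP=(X\otimes_HU)\otimes_UP\cong A.$$
The module $P$ is a progenerator over $U$, and $U$ is a progenerator over $H$. So $P$ is a progenerator over $H$.

Using the same isomorphism, let $B$ be the image of $\operatorname{End}_H(P)^{op}$ in $A$. By Lemmas 4.1 and 4.2, $B$ is a regular exact subalgebra of type $\Delta$. It contains $C$, because $\operatorname{End}_U(P)\subseteq\operatorname{End}_H(P)$. This proves part 1.

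Every regular exact subalgebra of type $\Delta$ comes from the unique minimal family. If $\Delta$ is independent, Lemmas 5.2 and 4.1(2) show that they are all conjugate. In particular they have equal dimension. The remaining claims now follow from part 1. ∎

**Proof of Theorem C.** Let $B$ come from the minimal family $(H,X)$ and the vector $b$. We use row vectors. Put $c_{ij}=\dim e_jHe_i$. Counting the composition factors of $H(b)$ gives $\ell=bc$.

For $v\in\mathbb Z_{\ge0}^{n\times n}$, let $W$ be the bimodule with $\dim e_jWe_i=v_{ij}$, and put $U=H\langle W\rangle$. Then
$$\dim e_j(W\otimes_SH)^{\otimes m}e_i=((cv)^m)_{ij}.$$
So $U$ is finite-dimensional if and only if $cv$ is nilpotent. In that case
$$U(d)\cong H\big(d(1-cv)^{-1}\big)\quad\text{as $H$-modules}.$$
By Lemma 5.2, we then have $(X\otimes_HU)\otimes_UU(d)\cong A$ if and only if $d(1-cv)^{-1}=b$. This condition is
$$d=b-\ell v.\tag{5}$$

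*The map is well defined and injective.* The $\Delta_i$ are pairwise non-isomorphic, so the numbering of the simple $C$-modules is forced. Hence $v$ depends only on the conjugacy class of $C$. By Theorem 5.1, $C$ comes from $(U,X\otimes_HU,d(C))$, where $U$ is built from this matrix $v$. So (5) holds for $d=d(C)$. This gives the formula for $d(C)$, and it gives the inequalities because $d(C)$ is positive. Thus $v$ determines both $V(C)$ and $d(C)$, and Theorem A gives injectivity.

*The map is surjective.* Suppose that $v$ satisfies the inequalities. Then $b(cv)\le\lambda b$ entrywise for some $0\le\lambda<1$. Hence $b(cv)^m\le\lambda^mb$ for all $m$. Since $b$ is positive and $cv$ has non-negative integer entries, $cv$ is nilpotent. Define $d>0$ by (5). Theorem 5.1(2) and Lemma 4.1 then give a homological exact subalgebra with matrix $v$.

Finally,
$$\dim\operatorname{Ext}_C^1(L_i,L_j)=v_{ij}+\dim\operatorname{Ext}_A^1(\Delta_i,\Delta_j).$$
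For a quasi-hereditary algebra, the last term vanishes unless $i<j$. This proves the last assertion. ∎

## 6. Existence over perfect fields

**Lemma 6.1.** *Let $(R,X)$ be a family with $V(X)=0$ that is not versal. Then there is a family $(R',X')$ with $V(X')=0$ and $\dim R'>\dim R$.*

*Proof.* **A construction.** Let $R'\to R$ be small with kernel $I$. Write $[X]$ for the class of $0\to X\otimes_RJ\to X\to\Delta\to0$. Suppose that $[X]$ lifts to the class of an extension of $A$-$S$-bimodules
$$0\to X\otimes_RJ'\to X'\to\Delta\to0.$$
Let $x\mapsto\bar x$ be the resulting map $X'\to X$. For $j\in J'$ define $xj=\bar x\otimes j$. This is compatible with the action of $S$, and $(xj)j'=\bar x\otimes jj'$. So $X'$ is an $A$-$R'$-bimodule with $X'/X'J'=\Delta$ and $X'/X'I=X$. As a right $R'$-module, it has the same dimension as its projective cover $\Delta\otimes_SR'$. Thus $X'$ is a family.

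We also need the following observation. For every nonzero $S$-bimodule $M$, there is a simple bimodule $I$ with $(M\otimes_SI)^S\neq0$. Indeed, take a simple summand $M_0$ and put $I=\operatorname{Hom}_{S^{op}}(M_0,S)$. The identity in $M_0\otimes_SI=\operatorname{End}_{S^{op}}(M_0)$ is central.

**Case 1: $\kappa_X^1$ is not surjective.** Apply the observation to its cokernel. We obtain a simple bimodule $I$ and a central class $\xi\in\operatorname{Ext}_A^1(\Delta,\Delta\otimes_SI)$ outside the image of $\kappa_X^1$.

Let $R'=R\oplus I$ be the split small extension, so that $J'=J\oplus I$. Construct $X'$ from the class $([X],\xi)$. Then $\kappa_{X'}^1$ sends the projection $J'\to I$ to $\xi$. So its image is strictly larger than that of $\kappa_X^1$. By (2), the length of its source as a bimodule has increased by exactly one. Hence $\kappa^1_{X'}$ is injective.

**Case 2: $\kappa_X^2$ is not injective.** Apply the observation to its kernel. We obtain a simple bimodule $I$ and a nonzero central class $\eta\in\operatorname{Ext}_R^2(S,I)$ with $\kappa^2_X(\eta)=0$.

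Using the bar resolution $R\otimes_SJ^{\otimes_S\bullet}$ of $S$, represent $\eta$ by an $S$-bimodule map $\gamma:J\otimes_SJ\to I$ with $\gamma(jj',j'')=\gamma(j,j'j'')$. Put $J'=J\oplus I$, with product
$$(j,x)(j',x')=(jj',\gamma(j,j')).$$
Then $R'=S\oplus J'$ is a small extension of $R$. The sequence $0\to I\to J'\to R\to S\to0$ represents $\eta$ up to sign.

By (1), the obstruction to lifting $[X]$ is $\pm\kappa_X^2(\eta)=0$. So the construction gives a family $X'$.

If $I\cap J'^2=0$, a bimodule complement of $I$ containing $J'^2$ would split $I\to J'$ over $R$. This would force $\eta=0$. As $I$ is simple, it follows that $I\subseteq J'^2$. By (2) and (3), $\kappa_{X'}^1$ is identified with $\kappa_X^1$, so it is injective. ∎

**Proof of Theorem D.** Let $A$ be quasi-hereditary. We use two standard facts [DR]. First, $\operatorname{Ext}_A^1(\Delta_i,\Delta_j)\ne0$ implies $i<j$. Second, the category $\mathcal F(\Delta)$ of modules with a standard filtration contains the projectives and is closed under kernels of surjections.

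*A minimal family exists.* Let $(R,X)$ be a family with $V(X)=0$. By (2), $\dim J/J^2$ is bounded in terms of $\operatorname{Ext}^1_A(\Delta,\Delta)$. Also $e_j(J/J^2)e_i=0$ unless $i<j$, so $J^n=0$. Hence $\dim R$ is bounded. Such families exist, for example $(S,\Delta)$. By Lemma 6.1, one with $\dim R$ maximal is versal. Call it $(H,X)$.

*The $A$-module $X$ is a progenerator.* We claim that
$$\operatorname{Ext}_H^1(M,S)\to\operatorname{Ext}_A^1(X\otimes_HM,\Delta)$$
is surjective for every $H$-module $M$. Take $0\to M'\to M\to M''\to0$ with $M''$ simple. Compare the sequence
$$\operatorname{Ext}_H^1(M'',S)\to\operatorname{Ext}_H^1(M,S)\to\operatorname{Ext}_H^1(M',S)\to\operatorname{Ext}_H^2(M'',S)$$
with its counterpart over $A$. By versality, the first comparison map is surjective and the fourth is injective. The third is surjective by induction on length. The four lemma proves the claim.

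Taking $M=H$ gives $\operatorname{Ext}_A^1(X,\Delta)=0$. Now $X\in\mathcal F(\Delta)$, so the kernel of its projective cover lies in $\mathcal F(\Delta)$. Hence the cover splits and $X$ is projective. It is a generator because it surjects onto $\Delta$, and hence onto every simple module.

*Conclusion.* Put $A'=\operatorname{End}_A(X)^{op}$. The equivalence $\operatorname{Hom}_A(X,-)$ carries $(H,X)$ to a minimal family for $A'$, whose underlying left module is $A'$. By Lemmas 4.1 and 4.2, the image $B'$ of $H$ in $A'$ is a basic regular exact subalgebra. Its simple modules induce to the standard modules. It is directed because $\kappa^1$ is bijective, so it is an exact Borel subalgebra.

Let $B''\subseteq A''$ be another such pair. Its Morita equivalence with $A$ turns the bimodule ${}_{A''}A''_{B''}$ into a minimal family for $(A,\Delta)$. By Corollary 3.4(2), this family is isomorphic to $(H,X)$. Hence $B''\subseteq A''$ is isomorphic to $H\hookrightarrow\operatorname{End}_A(X)^{op}$.

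The last assertion is Corollary A′(1), applied with $C=B'$. ∎
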